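# Scaling limits of random hyperbolic surfaces with a unique long boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Weil–Petersson random hyperbolic surfaces of genus zero with $n+1$ cusps and one geodesic boundary of length $L_n$. We prove that whenever $L_n/\sqrt n\to\infty$, the surface, with its cusps truncated and its metric rescaled, converges to Aldous' Brownian tree in the Gromov–Hausdorff–Prokhorov topology. The scale is given explicitly by Bessel functions. The distance from a cusp, read along the boundary, converges to a Brownian excursion. The proofs adapt the method by which Janson and Stefánsson treated planar maps with a unique large face.

*Keywords:* random hyperbolic surfaces, Weil–Petersson measure, mobiles, simply generated trees, Brownian tree.

## 1. Introduction

A hyperbolic surface is a complete oriented surface of curvature $-1$ and finite area whose boundary consists of closed geodesics. The surfaces with a given topology and given boundary lengths form a moduli space. This space has finite Weil–Petersson volume and thus carries a natural probability measure.

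Since the work of Mirzakhani [19], these random surfaces have mostly been studied in large genus; see [24] for recent results. Their global shape in genus zero is known in two extreme cases. Budd and Curien [6] proved that a sphere with $n$ cusps and no boundary, rescaled by $n^{-1/4}$, converges to a multiple of the Brownian sphere. If instead the topology is fixed and the boundary lengths tend to infinity, the surface degenerates to a metric ribbon graph, as shown by Mondello [20] and Do [10]. To our knowledge, the scaling limit has remained open when the number of cusps and the boundary length grow together.

For planar maps the corresponding question has been answered. A quadrangulation with $n$ faces converges to a Brownian disk if its perimeter is of order $\sqrt n$ [4], and to the Brownian tree if its perimeter is much larger [3]. Janson and Stefánsson [14] obtained the Brownian tree for Boltzmann maps in which a unique large face appears, and Marzouk [17] treated prescribed face degrees. We prove the hyperbolic counterpart for all boundary lengths much larger than $\sqrt n$.

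Let $\mathcal M_n(L)$, $n\ge2$, be the moduli space of genus zero surfaces with labelled cusps $c_0,\dots,c_n$ and one boundary of length $L$. For $X\in\mathcal M_n(L)$, let $X^\circ$ be obtained by removing at each cusp the open horoball of boundary length 1. We equip $X^\circ$ with the restriction $d$ of the distance in $X$, with its normalized area measure $\mu$, and with a point $\rho$ on the horocycle around $c_0$.

Let $X_n$ be Weil–Petersson distributed in $\mathcal M_n(L_n)$. Let $j_0$ be the first positive zero of the Bessel function $J_0$. The ratio $J_0/J_1$ decreases from $\infty$ to $0$ on $(0,j_0)$, so we may define $\zeta_n\in(0,j_0)$ and $\sigma_n$ by
$$\frac{J_0(\zeta_n)}{J_1(\zeta_n)}=\frac{L_n}{2\pi n},\qquad \sigma_n=\sqrt{\frac{2\pi L_n}{\zeta_n}}. \tag{1.1}$$
Thus $\sigma_n\sim\sqrt{2\pi L_n/j_0}$ if $L_n/n\to0$, and $\sigma_n\sim L_n/\sqrt{2n}$ if $L_n/n\to\infty$.

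Let $\mathbf e$ be a standard Brownian excursion. The Brownian tree $\mathcal T_{\mathbf e}$ [1] is the quotient of $[0,1]$ by the pseudometric $\mathbf e(s)+\mathbf e(t)-2\min_{[s,t]}\mathbf e$. It is pointed at $0$ and carries the image of Lebesgue measure. Our main results are as follows.

**Theorem 1.1.** *If $L_n/\sqrt n\to\infty$, then $(X_n^\circ,\sigma_n^{-1}d,\rho,\mu)$ converges in distribution to $\mathcal T_{\mathbf e}$ in the pointed Gromov–Hausdorff–Prokhorov topology.*

**Theorem 1.2.** *Let $\gamma_n:[0,1]\to\partial X_n$ traverse the boundary at constant speed, starting at a point closest to $\rho$. If $L_n/\sqrt n\to\infty$, then $\sigma_n^{-1}d(\rho,\gamma_n(\cdot))$ converges in distribution to $\mathbf e$ in $C([0,1])$.*

The strategy comes from [14]. There a map is encoded by a labelled tree, in which the large face becomes a vertex of large degree. A comparison with a one-type simply generated tree controls the subtrees around this vertex. The labels around the vertex form a bridge, and the subtrees can be trimmed away at a cost bounded by the oscillation of their labels.

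We use the labelled trees of Budd and Curien [6], extended to surfaces with boundary by Budd, Meeusen and Zonneveld [7]. These trees have a continuum of types. Moreover, when $L_n=o(n)$ the subtrees are large and nearly critical. Reaching the threshold $\sqrt n$ therefore requires a moment bound of the optimal order for their labels, Proposition 4.4.

Section 2 describes the encoding, and Section 3 relates it to simply generated trees. The labels are studied in Section 4. Both theorems are proved in Section 5, and Section 6 contains some final remarks. Throughout, $c$ and $C$ denote positive absolute constants, and we assume that $L=L_n$ satisfies $L_n/\sqrt n\to\infty$.

## 2. The cut locus and mobiles

Attaching a funnel to the boundary of $X$ gives a complete surface $\hat X=\mathbb H/\Gamma$. The preimage of $X$ in $\mathbb H$ is convex. Let $B_0$ be the horoball removed at $c_0$, and let $h$ be the signed distance to $B_0$. The function $h$ is 1-Lipschitz.

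In the upper half-plane, the signed distance from $z$ to the horoball with base point $p$ and Euclidean diameter $a^{-2}$ is
$$\log\big(a^2|z-p|^2/\operatorname{Im}z\big). \tag{2.1}$$
Two such horoballs have $\lambda$-length $\lambda=aa'|p-p'|$, meaning that their signed distance is $2\log\lambda$ [21]. Placing two base points at $0$ and $\infty$, one checks the following from (2.1).

* **(H1)** On the bisector of two horoballs, the distance to either is $\log\lambda+\log\cosh t$. Here $t$ is the signed distance to the geodesic joining the base points.
* **(H2)** Three horoballs have an equidistant point if and only if their $\lambda$-lengths are the sides of a nondegenerate Euclidean triangle. If $\theta$ is the angle opposite the side $\lambda$, the point lies on the corresponding bisector at $\tanh t=\cos\theta$, with $t$ positive towards the third base point. The common distance is $\log(\lambda/\sin\theta)$.

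A *bush* is a plane binary tree hanging from a root edge; it may consist of that edge alone. Each internal vertex assigns positive angles, with sum $\pi$, to its three edges. The two angles of an edge joining two internal vertices must have sum less than $\pi$.

A *mobile* consists of a cyclic sequence of $k\ge1$ bushes $\tau_j$ attached to a central vertex, with leaves numbered $1,\dots,n$, and of numbers $x_j,y_j>0$, $j\in\mathbb Z/k\mathbb Z$, with
$$\sum_j x_j=\sum_j y_j=L/2.$$
Lebesgue measure on mobiles is taken in two angles at each internal vertex and in $k-1$ of the variables in each of these two sums.

The edges of a mobile carry labels $\ell_e$, defined up to a common additive constant. If $e,e'$ meet at an internal vertex, with angles $\theta_e,\theta_{e'}$ there, then
$$\ell_e-\ell_{e'}=\log\sin\theta_e-\log\sin\theta_{e'}. \tag{2.2}$$
The root edge $e_j$ of $\tau_j$ satisfies
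$$\ell_{e_j}=S_j+\log(1-e^{-x_j}),\qquad\text{where } S_{j+1}-S_j=y_{j+1}-x_j. \tag{2.3}$$

The next result is a case of the bijection of [7], which builds on [5, 6, 21]. We include a derivation because we need the precise form of the labels.

**Proposition 2.1.** *There is a bijection between a subset of $\mathcal M_n(L)$ of full measure and the set of mobiles, under which the Weil–Petersson measure is a constant multiple of Lebesgue measure. The tree is the cut locus of $B_0$ in $\hat X$, its leaves are $c_1,\dots,c_n$, and its central vertex is the end of the funnel. Each edge $e$ lies on the bisector of two lifts of $B_0$, whose $\lambda$-length is $e^{\ell_e}$.*

*Proof.* *From surfaces to mobiles.* Lift $B_0$ to $\{\operatorname{Im}z>1\}$, with stabilizer generated by $z\mapsto z+1$. The Ford region $V$ is the set of points for which this lift is a nearest one. On $V$ we have $h=-\log\operatorname{Im}z$. Since $\Gamma$ is finitely generated, $V$ has finitely many sides per period [2, Theorem 10.1.2].

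The sides are glued in pairs to form the cut locus, whose complement is a punctured disk. Adding one point for each of $c_1,\dots,c_n$ and one for the funnel therefore gives a plane tree. Each edge lies on a bisector. The geodesics joining the corresponding base points project to disjoint arcs from $c_0$ to itself, and these arcs cut $X$ into one cell for each vertex of the tree, as in [5].

Call $X$ *generic* if the internal vertices have degree three, the cusps are leaves, and the $k$ edges ending in the funnel have distinct endpoints at infinity. Each way of failing imposes a nontrivial analytic relation among the $\lambda$-lengths of some ideal triangulation. These are global coordinates, as recalled below, so almost every $X$ is generic.

The cells are then ideal triangles, punctured monogons, and one annulus between $\partial X$ and a chain of $k$ arcs. By (H2), each triangle defines three angles satisfying (2.2). An edge between two internal vertices has positive length exactly when its angles satisfy $\cos\theta+\cos\theta'>0$, that is, $\theta+\theta'<\pi$.

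For the annulus, lift $\partial X$ to the imaginary axis, with the funnel on the left and deck transformation $z\mapsto e^Lz$. Its ideal vertices form an increasing sequence $p_j>0$, with horoballs of diameters $a_j^{-2}$. Here $p_{j+k}=e^Lp_j$ and $a_{j+k}=e^{-L/2}a_j$. The edge $e_j$ ends at a point $-q_j<0$, the $q_j$ increase, and (2.1) gives $a_j(q_j+p_j)=a_{j+1}(q_j+p_{j+1})$. Put
$$A_j=p_j+q_j,\quad x_j=\log\frac{q_j+p_{j+1}}{A_j},\quad y_j=\log\frac{A_j}{q_{j-1}+p_j},\quad S_j=\log(a_j^2A_j). \tag{2.4}$$
Then $x_j=\log(a_j/a_{j+1})$ and $\log(A_{j+1}/A_j)=x_j+y_{j+1}$. Hence the $x_j$ and the $y_j$ are positive and both have sum $L/2$. Moreover $a_ja_{j+1}(p_{j+1}-p_j)=e^{S_j}(1-e^{-x_j})$, which gives (2.3).

*From mobiles to surfaces.* The labels give the $\lambda$-lengths of the arcs, and the $x_j$ give the ratios $a_j/a_{j+1}$. These determine the differences $p_{j+1}-p_j$, and hence all the cells. Gluing the cells with matching horocycles gives a surface in $\mathcal M_n(L)$.

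Since $x_j>0$, the bisector of the $j$th and $(j+1)$st horoballs has an endpoint $-q_j<p_j$. The calculation above, read backwards, shows that (2.4) holds. Thus $y_j>0$ makes $q_j$ increasing, and $q_{j+k}=e^Lq_j$ then makes it positive. The angle conditions give each arc a dual segment of positive length.

Join these segments, and the intervals between the points $-q_j$, to the adjacent base points. The resulting triangles fit together around each vertex as they do in $\mathbb H$, and they tile $\hat X$. On each triangle take the distance to the horoball at its base point. These functions agree on common sides. They define a 1-Lipschitz function that decreases at unit speed along a ray from any point to $c_0$. This function is therefore $h$, and the dual segments form the cut locus.

*The measure.* Consider an ideal triangulation whose edges spiral into $\partial X$ in a fixed direction. Choose horocycles at all cusps and at the endpoint of the lifted spirals. The logarithms of the $\lambda$-lengths are global coordinates on this decorated Teichmüller space, and changes of horocycles act by a group $\mathbb R^{n+2}$ of translations [12]. The shear coordinates are affine functions of these logarithms, and the Weil–Petersson form has constant coefficients in shear coordinates [11]. Its volume is thus a constant multiple of the quotient of Lebesgue measure by the translations.

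A flip replaces one $\lambda$-length by its reciprocal times a function of the others. It therefore preserves Lebesgue measure in logarithmic coordinates. Since flips connect all triangulations, the constant does not depend on the triangulation.

Complete our arcs by one geodesic in each monogon and by the $k$ spirals lifting to the vertical lines over the $p_j$. The spirals have $\lambda$-lengths $a_j$. Up to a factor 2, the quotient measure is Lebesgue measure in the variables $x_j$ and $\ell_{e_{j+1}}-\ell_{e_j}$, $j<k$, and in the label differences between child and parent edges.

By (2.3), passing to the variables $x_j,y_j$ has Jacobian 1. At a vertex with parent angle $\alpha$ and child angles $\beta,\gamma$, the Jacobian of (2.2) with respect to $(\beta,\gamma)$ is
$$\cot\alpha\cot\beta+\cot\beta\cot\gamma+\cot\gamma\cot\alpha=1. \qquad\square$$

From now on the additive constant in the labels is the one given by the surface. We forget the numbering of the leaves and start the cyclic sequence at a uniformly chosen bush. We write $N_j$ for the number of leaves of $\tau_j$.

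## 3. Bushes and simply generated trees

Give each leaf weight $w$. Let $F(\theta)$ be the total weight of the bushes that are a single edge or whose first internal vertex gives the root edge an angle less than $\pi-\theta$. Then
$$F(\theta)=w+\iint_{\theta<\beta+\gamma<\pi}F(\beta)F(\gamma)\,d\beta\,d\gamma, \tag{3.1}$$
where $\beta,\gamma>0$. This equation has a unique solution in power series in $w$. As in [6], it is given by a Bessel function:
$$F(\theta)=\sum_{i\ge0}\frac{(-1)^ir^{i+1}\theta^{2i}}{i!\,(i+1)!},\qquad w=Z(r):=\frac{\sqrt r}{\pi}J_1(2\pi\sqrt r). \tag{3.2}$$
Indeed, for this series $F'=-F*F$ is the recurrence for the Catalan numbers, and $F(\pi)=Z(r)$. Thus $r=F(0)$ is the generating function of all bushes. The relation $w=Z(r)$ is familiar from the theory of Weil–Petersson volumes [16].

Let $j_{1,i}$ be the positive zeros of $J_1$, and put $r_i=(j_{1,i}/2\pi)^2$. By the product formula for $J_1$,
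$$r=w\,\phi(r),\qquad \phi(r)=\prod_{i\ge1}(1-r/r_i)^{-1}.$$
Since $\phi$ has positive coefficients, bushes counted by leaves have the generating function of a family of one-type simply generated trees counted by vertices. This takes the place of the bijection between trees used in [14].

We have $Z'(r)=J_0(2\pi\sqrt r)$, which first vanishes at $r_c=(j_0/2\pi)^2<r_1$. For $0<r\le r_c$, let $\xi$ have generating function $u\mapsto\phi(ru)/\phi(r)$. Its mean is $1-\delta$, where
$$\delta=\delta(r)=\frac{rZ'(r)}{Z(r)}=\frac{\zeta J_0(\zeta)}{2J_1(\zeta)},\qquad\zeta=2\pi\sqrt r. \tag{3.3}$$
The function $\delta$ decreases from 1 to 0.

Let $\mathbb P_r$ be the law of a bush chosen according to the weights with $w=Z(r)$. Its number of leaves $N$ is distributed as the size of a Galton–Watson tree with offspring $\xi$. In particular $\mathbb E_rN=1/\delta$ and $\mathbb E_rN^2\le C\delta^{-3}$. Write $W_m$ for a sum of $m$ independent copies of $\xi$. For independent bushes [13, Section 15],
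$$\mathbb P_r(N_1+\dots+N_k=m)=\frac km\,\mathbb P(W_m=m-k). \tag{3.4}$$

**Lemma 3.1.** *Uniformly in $0<r\le r_c$ and $m\ge1$,*
$$\max_i\mathbb P(W_m=i)\le \frac C{\sqrt{1+mr}},\qquad \mathbb P(W_m=\lfloor\mathbb EW_m\rfloor)\ge\frac c{\sqrt{1+mr}}.$$

*Proof.* The variable $\xi$ is a sum of independent geometric variables with ratios $r/r_i\le r_c/r_1<1$. Its mean, variance and third absolute central moment are therefore of order $r$, and $|\mathbb Ee^{it\xi}|\le e^{-crt^2}$ for $|t|\le\pi$. Fourier inversion gives the upper bound. It also gives the local limit theorem uniformly as $mr\to\infty$, and hence the lower bound for large $mr$.

If $mr$ is bounded, so is $i=\lfloor\mathbb EW_m\rfloor$. Then $\mathbb P(W_m=i)\ge\phi(r)^{-m}(mr/r_1)^i/i!$ is bounded below, because $i\ge1$ forces $mr\ge c$. $\square$

Put $k_n=L\zeta_n/4\pi$. By (1.1) and (3.3), $k_n=n\delta(r)$ for $r=(\zeta_n/2\pi)^2$. Moreover,
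$$k_n/\sqrt n\to\infty,\qquad \sigma_n=L/\sqrt{2k_n}\ge c\sqrt{k_n}. \tag{3.5}$$
For the first assertion, note that $k_n\ge cL$ if $\zeta_n\ge1$, while $k_n\ge cn$ if $\zeta_n\le1$.

**Proposition 3.2.** *The number $k$ of bushes of $X_n$ satisfies $k/k_n\to1$ in probability.*

*Proof.* By Proposition 2.1, the probability of $k$ is proportional to
$$\frac1k\Big(\frac{(L/2)^{k-1}}{(k-1)!}\Big)^2[w^n]\,r(w)^k.$$
Apply (3.4) with $r=(\zeta_n/2\pi)^2$, for which $L\sqrt r/2=k_n$. The weight becomes proportional to
$$\mathbb P(\Pi=k-1)^2\,\mathbb P(W_n=n-k),$$
where $\Pi$ is Poisson with mean $k_n$. Since $\mathbb EW_n=n-k_n$, Lemma 3.1 shows that this is at least $cn^{-3/2}$ at $k=\lceil k_n\rceil$. Its sum over $|k-k_n|>\varepsilon k_n$ is exponentially small in $k_n$. Now use (3.5). $\square$

Given $k$, the bushes are independent with law $\mathbb P_r$, conditioned to have $n$ leaves in total. Here $r$ is arbitrary. If $k=n$, all bushes are single edges and the estimates below are trivial. Otherwise we choose $r$ so that $\delta(r)=k/n$.

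**Lemma 3.3.** *Let $4\le k<n$. For every nonnegative function $f$ of a bush,*
$$\mathbb E[f(\tau_1);N_1\le n/2\mid k]\le C\,\mathbb E_rf,\qquad \mathbb P(\max_jN_j>n/2\mid k)\le Cn/k^2.$$

*Proof.* Since $\mathbb EW_n=n-k$, (3.4) and Lemma 3.1 give
$$\mathbb P_r(N_1+\dots+N_k=n)\ge \frac{ck}{n\sqrt{1+nr}}.$$
For $m\ge n/2$, they also give
$$\mathbb P_r(N_2+\dots+N_k=m)\le \frac{Ck}{n\sqrt{1+nr}},\qquad \mathbb P_r(N_1=m)\le \frac{C}{n\sqrt{1+nr}}.$$
The first of these two bounds shows that the density of $\tau_1$ with respect to $\mathbb P_r$ is at most $C$ on $\{N_1\le n/2\}$.

The second bound, summed over the $k$ choices of a large bush, gives
$$\mathbb P(\max_jN_j>n/2\mid k)\le C\,\mathbb P_r(N_2+\dots+N_k<n/2).$$
The last sum has mean at least $3n/4$ and variance at most $Cn^3/k^2$. Chebyshev's inequality completes the proof. $\square$

**Proposition 3.4.** *In probability, $\max_{j\le k}|(N_1+\dots+N_j)/n-j/k|\to0$.*

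*Proof.* By Lemma 3.3, the conditional expectation of $\sum_jN_j^2\mathbf 1_{\{N_j\le n/2\}}$ is at most $Ck(n/k)^3$. Since $n/k^2\to0$ in probability, it follows that $n^{-2}\sum_jN_j^2\to0$ in probability.

Given the multiset of sizes, their order is uniform. Thus $N_1+\dots+N_j$ has conditional mean $jn/k$ and conditional variance at most $\sum_iN_i^2$. This proves convergence at $j=\lfloor kt\rfloor$ for each fixed $t$, and monotonicity makes it uniform. $\square$

## 4. The label process

We begin with the labels around the central vertex. Put
$$\omega=\max_j\big(x_j+y_j-\log(1-e^{-x_j})-\log(1-e^{-y_j})\big).$$

**Proposition 4.1.** *The process $\sigma_n^{-1}(S_{1+\lfloor kt\rfloor}-S_1)$, $0\le t\le1$, converges in distribution, for the uniform norm, to a standard Brownian bridge $\mathbf b$. In probability, $\omega/\sigma_n\to0$ and*
$$\max_{j\le k}\Big|L^{-1}\sum_{i<j}(x_i+y_{i+1})-j/k\Big|\to0.$$

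*Proof.* Given $k$, the vectors $x$ and $y$ are independent and uniform on their simplices. Each is thus a vector of independent exponential variables, normalized to have sum $L/2$. By Donsker's theorem, their centred partial sums, divided by $L/(2\sqrt k)$, converge to independent Brownian bridges. Together with (2.3), (3.5) and Proposition 3.2, this gives the first and last assertions.

With probability tending to 1, all $x_j$ and $y_j$ lie between $Lk^{-3}$ and $2(L/k)\log k$. Since $L/k_n\ge c$, we then have $\omega\le C(L/k)\log k=o(\sigma_n)$. $\square$

We next bound the labels within a bush. The *type* of an edge is the angle it receives at its parent vertex; the root edge has type 0. Under $\mathbb P_r$, an edge of type $\theta$ ends in a leaf with probability $w/F(\theta)$. Otherwise it ends in a vertex whose angles $(\alpha,\beta,\gamma)$ have density $F(\beta)F(\gamma)/F(\theta)$ on $\{\alpha<\pi-\theta\}$. Its two children then have types $\beta,\gamma$ and evolve independently. Note that
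$$w\le F\le r\le\phi(r_c)\,w. \tag{4.1}$$

Define
$$\mathcal L_sf(\theta)=2\iint_{\alpha<\pi-\theta,\ \alpha+\beta<\pi}F(\pi-\alpha-\beta)\Big(\frac{\sin\beta}{\sin\alpha}\Big)^sf(\beta)\,d\alpha\,d\beta .$$
Start from an edge of type $\theta$, label 0 and depth 0, and write $\operatorname{type}(e)$ and $|e|$ for the type and depth of a descendant $e$. By induction on $m$,
$$\mathbb E\sum_{|e|=m}e^{s\ell_e}f(\operatorname{type}(e))=\frac{\mathcal L_s^m(Ff)(\theta)}{F(\theta)}. \tag{4.2}$$

**Lemma 4.2.** *There is $s_0>0$ such that, for $0<r\le r_c$, real $|s|\le s_0$ and $m\ge0$,*
$$\|\mathcal L_s^m\|_{L^\infty\to L^\infty}\le C\exp(-c\delta m+Cs^2m).$$

*Proof.* Write $\mathcal L_s=\mathsf I\,\mathsf T_s$, where $\mathsf If(\theta)=\int_0^{\pi-\theta}f$ and $\mathsf T_s$ has kernel
$$2F(\pi-\alpha-\beta)(\sin\beta/\sin\alpha)^s\,\mathbf 1_{\{\alpha+\beta<\pi\}}.$$
For complex $|s|<1/2$, the operator $r^{-1}\mathcal L_s$ is Hilbert–Schmidt on $L^2(0,\pi)$. It is analytic in $s$ and extends continuously to $r\in[0,r_c]$.

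At $s=0$ its kernel is positive almost everywhere. By Jentzsch's theorem [22, Section V.6], the spectral radius of $\mathcal L_0$ is a simple, strictly dominant eigenvalue $\Lambda(0)$, with a positive left eigenfunction. Analytic perturbation theory [15, Chapter VII] and compactness of $[0,r_c]$ give, for $|s|\le s_0$, an analytic dominant eigenvalue $\Lambda(s)$ with
$$cr\le|\Lambda(s)|\le Cr,\qquad \|\mathcal L_s^m\|_{L^2\to L^2}\le C|\Lambda(s)|^m.$$
The second bound holds in $L^\infty$ too, because $\|\mathcal L_s\|_{L^2\to L^\infty}\le Cr$.

The kernel of $\mathsf I$ is symmetric, and the transpose of $\mathsf T_s$ is $\mathsf T_{-s}$. Hence $\mathcal L_s$ and $\mathcal L_{-s}$ have the same nonzero spectrum. Thus $\Lambda$ is even, and after decreasing $s_0$ we have $|\Lambda(s)|\le\Lambda(0)e^{Cs^2}$.

Finally, differentiate (3.1) with respect to $r$. The function $G(\theta)=\partial_rF(\theta)=J_0(2\theta\sqrt r)$ takes values in $(0,1]$ on $[0,\pi)$, and
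$$\mathcal L_0G=G-Z'(r)\le(1-Z'(r))\,G.$$
Integrating against the left eigenfunction gives $\Lambda(0)\le1-Z'(r)=1-\delta/\phi(r)\le1-c\delta$. $\square$

Let $u_m$ be the supremum, over the initial type, of the probability that there is an edge at depth $m$.

**Lemma 4.3.** *Uniformly in $0<r\le r_c$, we have $u_m\le C/(m+1)$.*

*Proof.* Mark each leaf independently with probability $\varepsilon\in(0,1)$. Define $r'<r$ by $Z(r')=(1-\varepsilon)Z(r)$. On $[0,r_c]$, $Z'(v)$ is of order $r_c-v$. It follows that
$$r-r'\le Cr\sqrt\varepsilon,\qquad\delta(r')\ge c\sqrt\varepsilon.$$
Starting from type $\theta$, some leaf is marked with probability $1-F_{r'}(\theta)/F_r(\theta)$. This is at most $C\sqrt\varepsilon$, by (4.1) and $\partial_rF\le1$.

Suppose that depth $2m$ is reached and no leaf is marked. Then some edge at depth $m$ has a descendant $m$ generations below it, and no marked leaf lies outside its subtree. The expected number of such edges is given by (4.2) with $s=0$, except that the operator has parameter $r'$. Lemma 4.2 therefore yields
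$$u_{2m}\le C\sqrt\varepsilon+Ce^{-cm\sqrt\varepsilon}u_m.$$
Take $\sqrt\varepsilon=A/m$, with $A$ so large that $Ce^{-cA}\le1/4$. For $m>A$ we get $2mu_{2m}\le2CA+mu_m/2$. Hence $mu_m$ is bounded along powers of two, and monotonicity completes the proof. $\square$

For a bush $\tau$, let $R(\tau)$ be the largest absolute difference between a label and the label of the root edge. Let $U(\tau)$ be the maximum of $-\log\sin\theta$ over its angles, or 0 if it has none. Put $K(\tau)=R(\tau)+U(\tau)$.

**Proposition 4.4.** *For $0<r<r_c$, we have $\mathbb E_rK(\tau)^6\le C\delta^{-2}$.*

*Proof.* We use a chaining argument. For an edge of depth $m$, consider its ancestors at the depths
$$m_i=2^i\big(\lfloor(m+1)/2^i\rfloor-1\big)^+,\qquad i\ge0.$$
Then $m_0=m$, and $m_i=0$ for large $i$. If $m_i>0$, then $m-m_i\ge2^i-1$ and $m_i-m_{i+1}\in\{2^i,2^{i+1}\}$.

Thus $R\le\sum_iR_i$, where $R_i$ is the maximum of $|\ell_e-\ell_{e'}|$ over the following pairs. The edge $e$ has depth a positive multiple of $2^i$ and has a descendant $2^i-1$ generations below it. The edge $e'$ is the ancestor $2^i$ or $2^{i+1}$ generations above $e$.

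Bound $R_i^6$ by the sum over these pairs, and use $v^6\le C2^{3i}\cosh(sv)$ with $s=s_02^{-i/2}$. By (4.1), (4.2) and Lemmas 4.2 and 4.3,
$$\mathbb E_rR_i^6\le C\,2^{3i}\,2^{-i}\sum_{l\ge1}e^{-c\delta l2^i}\le C\,\frac{2^i}{\delta}\,e^{-c\delta2^i/2}.$$
Minkowski's inequality gives $\|R\|_6\le C\delta^{-1/3}$.

The angles below an edge of any type have bounded density, and the expected number of edges is at most $2/\delta$. Since $\sin^{-1/2}$ is integrable, $\mathbb E_re^{U/2}\le C/\delta$. Hence $\mathbb E_rU^6\le C/\delta$. $\square$

For the mobile of a generic surface, put
$$\Delta=1+\log n+\omega+\max_jK(\tau_j).$$

**Proposition 4.5.** *For $X_n$, we have $\Delta/\sigma_n\to0$ in probability.*

*Proof.* By Lemma 3.3, Proposition 4.4 and Markov's inequality,
$$\mathbb P\big(\max_jK(\tau_j)>\varepsilon\sqrt k\ \big|\ k\big)\le\frac{Cn}{k^2}+\frac{Ck\,(n/k)^2}{\varepsilon^6k^3}=\frac{Cn}{k^2}+\frac{C}{\varepsilon^6}\Big(\frac n{k^2}\Big)^2.$$
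The result follows from (3.5) and Propositions 3.2 and 4.1. $\square$

## 5. Proof of Theorems 1.1 and 1.2

To prove pointed Gromov–Hausdorff–Prokhorov convergence, it suffices to find correspondences and couplings of the measures with three properties [18, Section 6]. The correspondences must contain the pair of marked points, their distortions must tend to 0, and their masses under the couplings must tend to 1.

Following [14], we trim the mobile to its central vertex. The trimmed object is $\mathbb Z/k\mathbb Z$ with the pseudometric
$$D(i,j)=S_i+S_j-2\max\Big(\min_{[i,j]}S,\ \min_{[j,i]}S\Big),$$
where the intervals are cyclic. The following deterministic lemma plays the role of the distortion estimate in [14, Section 5].

**Lemma 5.1.** *For every generic $X\in\mathcal M_n(L)$ there are points $v_1,\dots,v_k$ in cyclic order on $\partial X$, and a partition $Y_1,\dots,Y_k$ of $X^\circ$, with the following properties. All implied constants are absolute.*

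1. *We have $h(v_j)=S_j+O(\Delta)$ and $\min_jS_j=O(\Delta)$. For $1\le j\le k+1$, the boundary length from $v_1$ to $v_j$ is $\sum_{i<j}(x_i+y_{i+1})+O(\Delta)$.*
2. *We have $d(v_i,v_j)=D(i,j)+O(\Delta)$.*
3. *Every point of $X^\circ$ is within $O(\Delta)$ of some $v_j$.*
4. *Outside a set of total area at most 1, every point of $Y_j$ is within $O(\Delta)$ of $v_j$. The area of $Y_1\cup\dots\cup Y_j$ is $(2\pi-1)(N_1+\dots+N_j)+O(1)$.*

We first deduce the theorems.

*Proof of Theorems 1.1 and 1.2.* By Skorohod's representation theorem, we may assume that the limits in Propositions 3.2, 3.4, 4.1 and 4.5 hold almost surely. Then $\sigma_n^{-1}D(\lceil ks\rceil,\lceil kt\rceil)$ converges uniformly to
$$D_{\mathbf b}(s,t)=\mathbf b(s)+\mathbf b(t)-2\max\Big(\min_{[s,t]}\mathbf b,\ \min_{[t,s]}\mathbf b\Big),\qquad s,t\in\mathbb R/\mathbb Z.$$
The bridge has a unique minimum point $t_*$. By Vervaat's theorem [23], $\mathbf e=\mathbf b(t_*+\cdot)-\mathbf b(t_*)$ is a standard excursion. The quotient of the circle by $D_{\mathbf b}$, pointed at $t_*$, is $\mathcal T_{\mathbf e}$.

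Let $z\in X_n^\circ$ correspond to $t$ if $d(z,v_{\lceil kt\rceil})\le\varepsilon_n\sigma_n$, where $\varepsilon_n\to0$ sufficiently slowly. By parts (2) and (3) of the lemma, this is a correspondence whose rescaled distortion tends to 0.

If $v_j$ is within $O(\Delta)$ of $\rho$, then $S_j=\min S+O(\Delta)$ by (1). Hence $j/k\to t_*$, so $\rho$ corresponds to $t_*$.

Choose $t$ uniformly in $[0,1]$. Let $j$ be the first index with $\mu(Y_1\cup\dots\cup Y_j)\ge t$, and choose $z\in Y_j$ according to area. This couples $\mu$ with Lebesgue measure. By (4) and Proposition 3.4, $j/k-t\to0$ uniformly. By (4) and (2), $z$ corresponds to $t$ with probability tending to 1. This proves Theorem 1.1.

By (1) and Proposition 4.1, the point $v_j$ is at boundary position $jL/k+o(L)$ from $v_1$, uniformly in $j$. Consecutive points are $O(\Delta)$ apart, and
$$d(\rho,v_j)=h(v_j)+O(1)=S_j-\min S+O(\Delta).$$
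Thus the rescaled distance from $\rho$ along the boundary converges uniformly to $\mathbf b-\min\mathbf b$. Its minimum points converge to $t_*$, and Theorem 1.2 follows. $\square$

It remains to prove the lemma.

*Proof of Lemma 5.1.* *The boundary points.* Use the coordinates of (2.4). The set of points nearest to the horoball at $p_j$ is convex and has $p_j$ and $-q_j$ as ideal points. It therefore contains the geodesic between them. This geodesic meets the imaginary axis at height $\sqrt{p_jq_j}$; let $v_j\in\partial X$ be the image of the intersection point. By (2.1),
$$h(v_j)=S_j+\tfrac12\log(p_j/q_j).$$
Furthermore,
$$\frac{p_j}{A_j}\ge\frac{p_j-p_{j-1}}{A_j}=e^{-y_j}(1-e^{-x_{j-1}}),\qquad \frac{q_j}{A_j}\ge\frac{q_j-q_{j-1}}{A_j}=1-e^{-y_j}.$$
So $p_j$ and $q_j$ both lie in $[e^{-2\omega}A_j,A_j]$. Since $\log(A_{j+1}/A_j)=x_j+y_{j+1}$, this proves (1), except for the assertion about $\min S$. In particular, $h=S_j+O(\Delta)$ on the boundary segment $[v_j,v_{j+1}]$.

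*The slices.* Let $V_X$ be the part of the Ford region $V$ lying over $X$. By convexity it is the region above a periodic graph, which we call the *floor*. Each edge of the cut locus meets $X$ in an interval. Hence one period of the floor consists of at most $Cn$ arcs of semicircles centred on the real axis.

The rays from the points $v_j$ to $c_0$ are vertical lines in $V_X$, and they cut $X$ into $k$ slices. The floor of slice $j$ consists of $[v_j,v_{j+1}]$ and of both sides of $\tau_j\cap X$. Let $Y_j$ be the part of this slice in $X^\circ$. We establish three estimates.

**(a)** *On the floor of slice $j$, $h\ge S_j-O(\Delta)$.*

This has been shown for the boundary segment. On an edge $e$ of $\tau_j$, (H1) gives $h\ge\ell_e$, and $\ell_e=S_j+O(\Delta)$ by (2.3).

**(b)** *On $Y_j$, $h\le S_j+O(\Delta)$.*

First let $e$ be the edge of $\tau_j$ ending at a cusp $c_i$. Place this cusp at $\infty$, with translation length 1. The vertices of its monogon may be taken at the integers, with $a^2=e^{\ell_e}$. By (2.1), $h\le\ell_e+\log(5/4)$ on the horocycle of length 1 around $c_i$.

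Now move vertically from $z\in Y_j$ down to the floor; $h$ increases on the way. If the path meets a horocycle around a cusp of $\tau_j$, or ends on $\partial X$, we are done. Otherwise it ends on an edge of $\tau_j$. Truncate that edge where it leaves $X$ or enters the horoball of its terminal cusp. Its endpoints are then internal vertices, points of $[v_j,v_{j+1}]$, or points of such a horocycle. At each of these $h=S_j+O(\Delta)$ or less, using (H2) for the vertices. Since $h$ is convex along the edge by (H1), the claim follows.

**(c)** *If $z,z'\in V_X$ are at most one period apart, and $h\ge m$ at both points and on the floor between them, then*
$$d(z,z')\le h(z)+h(z')-2m+O(\log n).$$

The width of an arc of a semicircle is at most twice its maximal height. Hence
$$|\operatorname{Re}z-\operatorname{Re}z'|\le Cne^{-m}. \tag{5.1}$$
Move up from both points to height $Cne^{-m}$ and join them horizontally. This path stays in $V_X$ and has the required length. A logarithmic correction of this kind also appears in [6].

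Applying (5.1) to a full period and using (a) gives $\min S\le O(\Delta)$. Since $h(v_j)\ge0$, also $\min S\ge-O(\Delta)$. This completes (1).

*Proof of (2).* The upper bound follows from (a) and (c), applied to each of the two cyclic intervals.

For the lower bound we use the usual cactus argument [9]. Let $i'$ and $j'$ minimize $S$ on $[i,j]$ and $[j,i]$. Since $X$ has genus zero, every path from $v_i$ to $v_j$ meets one of the rays from $v_{i'}$ and $v_{j'}$ to $c_0$. At the meeting point, $h\le\max(h(v_{i'}),h(v_{j'}))$. As $h$ is 1-Lipschitz, the path has length at least $D(i,j)-O(\Delta)$.

*Proof of (3).* Let $z\in Y_j$, so that $h(z)\ge0$. By (1), for a suitable constant $C_1$ there is a first index $j'$, going cyclically from $j$, with $S_{j'}\le h(z)+C_1\Delta$.

We have $S_{j'}\ge h(z)-O(\Delta)$. This follows from (b) if $j'=j$, and from $|S_{j'}-S_{j'-1}|\le2\omega$ otherwise. By (a), the floor between $z$ and $v_{j'}$ satisfies $h\ge h(z)-O(\Delta)$. Thus (c) gives $d(z,v_{j'})=O(\Delta)$.

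*Proof of (4).* By (a) and (5.1), slice $j$ has width at most $e^{-S_j+O(\Delta)}$. The part of it where $h\le S_j-C_2\Delta$ therefore has area at most $n^{-2}$, if $C_2$ is large enough. By (a), (b) and (c), the rest of $Y_j$ is within $O(\Delta)$ of $v_j$.

For $j<k$, the union of the first $j$ slices is a geodesic triangle containing $N_1+\dots+N_j$ cusps in its interior. By Gauss–Bonnet, its area is $2\pi(N_1+\dots+N_j)+O(1)$. The same formula holds for $j=k$. Each removed horoball has area 1, so it remains to check that the rays avoid the horoballs at $c_1,\dots,c_n$.

The horoballs of boundary length 2 are embedded, pairwise disjoint and disjoint from $\partial X$ [8, Section 4.4]. Lift one of them to $\{\operatorname{Im}z>1/2\}$, with translation length 1. A shortest path that enters and leaves it moves horizontally by at most $1/2$ while inside. It therefore stays below height 1. Since the rays are shortest paths to $B_0$, this completes the proof. $\square$

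## 6. Conclusions

We have shown that a long geodesic boundary folds a Weil–Petersson random surface of genus zero into the Brownian tree. No upper bound on its length is needed. The limit comes entirely from the labels around one vertex of the cut locus, just as it comes from the labels around one vertex of the mobile in [14].

The assumption $L_n/\sqrt n\to\infty$ enters through $n/k^2\to0$, which makes the bushes negligible. We have not treated $L_n=O(\sqrt n)$. By analogy with [3, 4], we expect a Brownian disk when $L_n/\sqrt n$ has a positive finite limit, and the Brownian sphere when it tends to 0. Our range of boundary lengths would then be optimal.

One may also ask about positive genus or several long boundaries. In positive genus the cut locus has cycles, along which the label increments must sum to zero. With several long boundaries it has several vertices of large degree. In both cases we expect the limit to be a finite graph with Brownian trees attached.
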